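\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}

\title{Higher-order Fourier reconstruction of functions with unknown interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover a piecewise smooth function of $d$ variables, together with its unknown jump interface, from its Fourier coefficients of order at most $N$. A correction function is added to a standard filtered Fourier sum and is updated by explicit local fits. For $C^p$ pieces, a $C^{p+1}$ interface and a nonvanishing jump, we prove errors $O(N^{-p})$ for the function and $O(N^{-p-1})$ for the interface, in maximum norms. Both rates are optimal, so Eckhoff's conjecture holds in every dimension. In the analytic case both errors are exponentially small. We also treat cell averages, and determine the optimal $L^1$ rate for plane images with corners and junctions.

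\medskip
\noindent{\it Keywords}: Gibbs phenomenon, interface recovery, correction functions, pointwise estimates.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following recovery problem. Let $\T=\R^d/\mathbb Z^d$, and let $\Gamma\subset\T$ be a closed hypersurface of class $C^{p+1}$, not necessarily connected. Let $f$ be of class $C^p$ up to $\Gamma$ from either side, with a jump that vanishes nowhere. We are given only
\begin{equation}\label{data}
\hat f(n)=\int_\T f(x)e^{-2\pi i n\cdot x}\,dx,\qquad n\in\mathbb Z^d,\quad |n|\le N,
\end{equation}
and we look for a function $u$ and a set $\Gamma_N$ such that
\begin{subequations}\label{goal}
\begin{align}
|u(x)-f(x)|&\le CN^{-p}\qquad\text{whenever }\dist(x,\Gamma)>CN^{-p-1},\label{goal:a}\\
d_H(\Gamma_N,\Gamma)&\le CN^{-p-1}.\label{goal:b}
\end{align}
\end{subequations}
Here $d_H$ is the Hausdorff distance. The rate in \eqref{goal:a} is the one available when there is no interface. Fourier sums, however, have errors of order one near $\Gamma$, and \eqref{goal:b} asks for the interface far below the resolution $1/N$ of the data. The problem arises in magnetic resonance imaging and in spectral methods for discontinuous solutions.

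For $d=1$ the claim that \eqref{goal} can be achieved is known as Eckhoff's conjecture \cite{Eck}. Batenkov and Yomdin \cite{BY} obtained half of the order, and Batenkov \cite{Bat} proved the conjecture. These works solve algebraic equations for finitely many jump positions. For piecewise analytic functions, the Gegenbauer method \cite{GS} converges exponentially when the jump positions are known. Spectral edge detectors \cite{GT} find them on the scale $1/N$, and adaptive mollifiers are highly accurate away from them; see the survey \cite{Tad}.

Less is known for $d\ge2$, where the unknown interface has infinitely many degrees of freedom. The closest result we know is by Levinov, Yomdin and Batenkov \cite{LYB}. They extend the algebraic method to functions of two variables that consist of two pieces separated by one curve. Levin \cite{Lev} proposed a nonlinear spline fit, and Ongie and Jacob \cite{OJ} recover piecewise constant images whose edges are zero sets of trigonometric polynomials. For cell averages, Cohen, Dolbeault, Mula and Somacal \cite{CDMS,CMS} proved higher-order recovery of characteristic functions. As far as we know, \eqref{goal} has remained open for general closed interfaces. We also know of no proof of exponential convergence up to an unknown interface.

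Our starting point is the finite element method of Guzm\'an, S\'anchez-Uribe and Sarkis \cite{GSS} for elliptic interface problems. They keep a standard interpolant $I_h$, which ignores the interface, and repair it by a correction function $w=z-I_hz$. The function $z$ is a piecewise polynomial that carries the jumps. It is built element by element along a fixed direction $\eta$ close to the normal, which makes the construction explicit. We use the same correction with a filtered Fourier sum in place of $I_h$. In \cite{GSS} the interface and the jumps are data. Here they are read off from the corrected sum itself, and our main point is that this feedback contracts the error. The subtraction of jumps from a one-dimensional Fourier series goes back to Krylov and underlies \cite{Eck}. Refilling the missing frequencies from the current iterate is the idea of Gerchberg--Papoulis extrapolation \cite{Pap}.

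We define the method in Section \ref{sec:method}. It requires no nonlinear solves and no initial guess for $\Gamma$. In Section \ref{sec:error} we prove \eqref{goal} in every dimension. The dependence on $p$ is explicit, and this gives exponential convergence in the analytic case. The estimates allow noise in the data. They are also local, so $f$ may be an arbitrary bounded function away from the region of interest. Section \ref{sec:ext} treats cell averages and corners, and Section \ref{sec:sharp} shows that the rates cannot be improved.

\section{The reconstruction method}\label{sec:method}

\subsection{Notation}
Functions on $\T$ are identified with periodic functions on $\R^d$, and $B_R$ is the open ball of radius $R$ about the origin. Fix an integer $p\ge1$ and numbers $0<r\le1/8$ and $0<a\le1$. Throughout, $f$ is real and measurable with $|f|\le1$, and $\Gamma$ is a closed set.

\begin{Def}\label{def:simple}
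We call $f$ \emph{simple} in a ball $B$ of radius $\varrho\le r$ if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma\cap B=\emptyset$, $f\in C^p(B)$, and
\begin{equation}\label{fbound}
|\partial^\alpha f|\le\alpha!\,r^{-|\alpha|}\qquad\text{for }|\alpha|\le p.
\end{equation}
\item $\Gamma\cap B$ is a hypersurface with a continuous unit normal $\mathbf n$, and there are $f^\pm\in C^p(B)$ that satisfy \eqref{fbound} and $f^+-f^-\ge a$, with the following property. Let $\eta$ be a unit vector within $1/10$ of $\mathbf n(x_0)$ for some $x_0\in\Gamma\cap B$. Then, in Cartesian coordinates $(x',x_d)$ centered in $B$ with last axis $\eta$, there is $\gamma\in C^{p+1}(\{|x'|<\varrho\})$ with
\begin{equation}\label{gbound}
|\partial^\alpha\gamma|\le\alpha!\,r^{1-|\alpha|}\qquad\text{for }2\le|\alpha|\le p+1,
\end{equation}
such that, in $B$, we have $\Gamma=\{x_d=\gamma(x')\}$ and $f=f^\pm$ where $\pm(x_d-\gamma(x'))>0$.
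\end{enumerate}
For $U\subset\T$ we write $f\in\F_p(r,a;U)$ if $f$ is simple in $B(x,r)$ for every $x\in U$.
\end{Def}

Simplicity passes to smaller concentric balls. By compactness and the implicit function theorem, a multiple of any function described in the introduction lies in $\F_p(r,a;\T)$ for some $r$ and $a$. If $\Gamma$ is analytic and the pieces extend analytically across it, the same $r$ and $a$ serve for all $p$. When $d=1$, the variable $x'$ is absent and $\gamma$ is a number.

We allow data more general than \eqref{data}. Let $q\ge0$, and let $k$ be a real kernel with
\[
\int_{\R^d}k=1,\qquad \kappa_q:=\int_{\R^d}|k(z)|(1+|z|)^{q+1}dz<\infty .
\]
Put $\K v(x)=\int k(z)v(x-z/N)\,dz$. We are given a function $g$ with
\begin{equation}\label{noise}
\|g-\K f\|_{L^\infty}\le\varepsilon .
\end{equation}
For Fourier data, take a Schwartz function $k$ with $\hat k$ supported in $B_1$. Then
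\[
\K f(x)=\sum_{|n|\le N}\hat k(n/N)\hat f(n)e^{2\pi in\cdot x}
\]
is determined by \eqref{data}.

Unless stated otherwise, constants depend only on $d$, $a$, $q$ and $\kappa_q$. In particular, they do not depend on $p$, $r$ or $N$.

We use cutoff functions of Ehrenpreis type \cite[Section 1.4]{Hor}. Let $\theta\in C_c^\infty(B_1)$ be radial and nonnegative with integral one, and let $\theta_t$ be its rescaling to radius $t$, again with integral one. For $R\ge0$ put
\[
\chi_R=1_{B_{R+1/2}}*\theta_{1/4}*\underbrace{\theta_{1/(12p)}*\dots*\theta_{1/(12p)}}_{3p\text{ factors}} .
\]
Then $\chi_R$ is radial, $0\le\chi_R\le1$, $\chi_R=1$ on $B_R$, and $\chi_R$ is supported in $B_{R+1}$. Placing at most one derivative on each factor gives
\begin{equation}\label{cutoff}
|\nabla\chi_R|\le C,\qquad|\partial^\alpha\chi_R|\le(Cp)^{|\alpha|}\quad\text{for }|\alpha|\le3p .
\end{equation}
With $\varphi=\chi_0/\int\chi_0$, the averaged Taylor polynomial of degree $s$ (see \cite[Chapter 4]{BS}) is
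\[
\Pi_sv(y)=\int_{B_1}H_s(y,z)v(z)\,dz,\qquad
H_s(y,z)=\sum_{|\alpha|\le s}\frac{(-1)^{|\alpha|}}{\alpha!}\partial_z^\alpha\big[\varphi(z)(y-z)^\alpha\big].
\]
We use the same notation in every dimension up to $d$. In dimension zero, $\Pi_s$ is the identity.

\subsection{The proposed method}
Let $\ell=Lp/N$, where the constant $L$ is fixed in Theorem \ref{thm:main}. Divide $\T$ into equal cubes $T$ of side $1/\lceil\sqrt d/\ell\rceil$, with centers $x_T$. Their diameter is at most $\ell$. Set $u^0=0$, and for $j=0,1,\dots$ perform the \emph{sweep}
\begin{subequations}\label{method}
\begin{align}
w^j&=(I-\K)^pu^j,\label{method:a}\\
F^j&=\sum_{i=0}^{p-1}(I-\K)^ig+w^j,\label{method:b}\\
u^{j+1}|_T&=z_T(F^j)\qquad\text{for every }T.\label{method:c}
\end{align}
\end{subequations}
The piecewise polynomial $z_T$ is defined in Section \ref{sec:jumps}.

\subsection{The correction function}
Let $S=I-(I-\K)^p$. For exact Fourier data, the first term of \eqref{method:b} is the filtered Fourier sum $Sf$, and it is computed only once. The term $w^j=u^j-Su^j$ is the correction function. It supplies the high frequencies that the jumps of $u^j$ generate. Since $\sum_{i<p}(I-\K)^i\K=S$, we have
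\begin{equation}\label{identity}
F^j-f=(I-\K)^p(u^j-f)+\sum_{i=0}^{p-1}(I-\K)^i(g-\K f).
\end{equation}

\subsection{Data of jumps}\label{sec:jumps}
Let $F\in L^\infty(\T)$, and use the variable $y=(x-x_T)/\ell$, in which $T\subset\overline B_{1/2}$. Let $\nu$ be the volume of the unit ball of $\R^{d-1}$, with $\nu=1$ if $d=1$.

\begin{enumerate}[label=\bfseries S\arabic*]
\item Compute $G=-\int F\,\nabla\chi_2\,dy$. If $|G|\le a\nu/2$, call $T$ \emph{regular} and set $z_T=\Pi_{p-1}F$ and $\Gamma_T=\emptyset$. Otherwise call $T$ \emph{cut} and continue.
\item Put $\eta=G/|G|$, and choose coordinates $(y',y_d)$ with last axis $\eta$. Let $P^\pm$ be the averaged Taylor polynomials of degree $p-1$ of $F$ on the unit balls centered at $\pm5\eta$. Put $J=P^+-P^-$.
\item For $|y'|\le1$ define
\begin{equation}\label{height}
b(y')=\int_\R\chi_4(y_d)\,\frac{P^++P^--2F}{2J}(y',y_d)\,dy_d,\qquad\gamma_T=\Pi_pb .
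\end{equation}
Set $z_T=P^-+J\,1_{\{y_d>\gamma_T(y')\}}$, and let $\Gamma_T$ be the graph of $\gamma_T$ over $|y'|\le1/2$.
\end{enumerate}
As a safeguard, we set $z_T=0$ and $\Gamma_T=\emptyset$ if $\inf_{B_6}J<a/2$ in {\bf S2}, or if $\sup_T|z_T|>2$ at the end. Hence $|u^j|\le2$ for all $j$.

Formula \eqref{height} locates the jump by matching an integral, as in Harten's subcell resolution \cite{Har}. The division by $J$ makes this condition linear in the position of the interface.

\section{Error Analysis}\label{sec:error}
The main results are Theorems \ref{thm:main} and \ref{thm:fourier}. They rest on two estimates that go in opposite directions. Lemma \ref{lem:local} bounds the mean error of $z_T(F)$ by a weak seminorm of $F-f$. Lemma \ref{lem:tail} bounds that seminorm of $(I-\K)^pv$ by the means of $|v|$, with a small factor.

\subsection{Properties of $\Pi_s$}
Define
\begin{gather*}
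\|\psi\|_{(p)}=\max_{|\beta|\le p}p^{-|\beta|}\|\partial^\beta\psi\|_{L^\infty},\\
|v|_x=\sup\Big\{\Big|\int v(x+\ell y)\psi(y)\,dy\Big|:\ \psi\in C_c^p(B_6),\ \|\psi\|_{(p)}\le1\Big\}.
\end{gather*}
Leibniz' rule gives $\|\psi_1\psi_2\|_{(p)}\le2^p\|\psi_1\|_{(p)}\|\psi_2\|_{(p)}$. A rotation changes $\|\psi\|_{(p)}$ by a factor of at most $d^p$.

\begin{lemma}\label{lem:taylor}
Let $s\le p$. Then $\Pi_s$ reproduces polynomials of degree at most $s$, and
\begin{equation}\label{kernel}
\|H_s(y,\cdot)\|_{(p)}\le C^p\qquad\text{for all complex $y$ with }|y|\le12 .
\end{equation}
\end{lemma}
\begin{proof}
For smooth $v$, integration by parts shows that $\Pi_sv$ is the average, with weight $\varphi(z)$, of the Taylor polynomials of $v$ at the points $z$. This gives the first claim. Estimate \eqref{kernel} is proved in Appendix \ref{app}.
\end{proof}

\subsection{Approximation properties of $z_T$}
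Let $m_T(v)$ denote the mean of $|v|$ over $T$. We say that $z_T$ has \emph{accuracy} $\Delta$ if, in the variable $x$,
\begin{enumerate}[label=(\alph*)]
\item $|z_T(x)-f(x)|\le\Delta$ for all $x\in T$ with $\dist(x,\Gamma)>\ell\Delta$;
\item $m_T(z_T-f)\le\Delta$;
\item every point of $\Gamma\cap T$ is within $\ell\Delta$ of $\Gamma_T$, and every point of $\Gamma_T$ is within $\ell\Delta$ of $\Gamma$.
\end{enumerate}
In the next lemma $T$ may be any translate of a cube of the partition.

\begin{lemma}\label{lem:local}
There is $C_1\ge6$, depending only on $d$ and $a$, with the following property. Let $f$ be simple in $B(x_T,6\ell)$, let $F\in L^\infty(\T)$, and put $\lambda=\ell/r$ and $\delta=|F-f|_{x_T}$. If
\[
\Delta:=C_1^p(\delta+\lambda^p)\le1,
\]
then $z_T(F)$ has accuracy $\Delta$.
\end{lemma}

\begin{proof}
We work in the variable $y$ and put $e=\delta+\lambda^p$. The hypothesis gives $\lambda\le1/C_1$, and $C^pe\le C/C_1$ for every $C\le C_1$. By taking $C_1$ large we may therefore assume that $\lambda$ and all the quantities $C^pe$ below are as small as needed.

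\emph{The test in {\bf S1}.} By \eqref{cutoff}, replacing $F$ by $f$ changes $G$ by at most $C^p\delta$. If $\Gamma$ misses $B_3$, then $f=f(0)+O(\lambda)$ there. So $G$ is small and $T$ is regular.

Otherwise let $y_0\in B_3$ be a point of $\Gamma$ closest to the origin. Let $\mathbf n$ be the normal at $y_0$, and let $J_0=(f^+-f^-)(y_0)\ge a$. By \eqref{gbound}, $\Gamma\cap B_3$ lies within $C\lambda$ of the tangent plane at $y_0$. Hence $f$ differs from $f^-(y_0)+J_01_{\{(y-y_0)\cdot\mathbf n>0\}}$ by at most $C\lambda$ in $L^1(B_3)$. The divergence theorem gives
\[
G=J_0\Phi\,\mathbf n+O(\lambda+C^p\delta),\qquad\Phi=\int_{(y-y_0)\cdot\mathbf n=0}\chi_2\ \ge0 .
\]
If $|y_0|\le1$, the plane meets $B_2$ in a disc of radius at least one, so $\Phi\ge\nu$. We conclude that $\Gamma$ misses $B_1$ if $T$ is regular. If $T$ is cut, then $\Gamma$ meets $B_3$ and
\[
|\eta-\mathbf n|\le2|G-J_0\Phi\,\mathbf n|/|G|\le1/10 .
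\]

\emph{Regular cubes.} Let $t$ be the Taylor polynomial of degree $p-1$ of $f$ at the origin. By \eqref{fbound}, $|f-t|\le(C\lambda)^p$ on $B_1$. Lemma \ref{lem:taylor} gives
\[
|z_T-f|\le|\Pi_{p-1}(F-f)|+|\Pi_{p-1}(f-t)|+|t-f|\le C^pe\qquad\text{on }T .
\]
The safeguard is not triggered, and (a)--(c) follow.

\emph{Cut cubes: the two pieces.} Definition \ref{def:simple} applies with the computed direction $\eta$. Let $y_d=\gamma(y')$ be the rescaled interface. It passes through $y_0$ and has slope at most $1/5$, so
\[
|\gamma(y')|\le3+4/5<4\qquad\text{for }|y'|\le1 .
\]
Thus $f=f^\pm$ on the unit ball centered at $\pm5\eta$.

Let $t^\pm$ be the Taylor polynomials of degree $p-1$ of $f^\pm$ at $y_0$, and let $\mathcal B$ be the ball of radius $7$ about the origin in $\mathbb C^d$. By \eqref{fbound},
\[
|f^\pm-t^\pm|\le(C\lambda)^p\ \text{ on }B_6,\qquad|t^\pm-f^\pm(y_0)|\le C\lambda\ \text{ on }\mathcal B .
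\]
As in the regular case, Lemma \ref{lem:taylor} gives $|P^\pm-t^\pm|\le C^pe$ on $\mathcal B$. Therefore
\begin{equation}\label{pieces}
|P^\pm-f^\pm|\le C^pe\ \text{ on }B_6,\qquad\operatorname{Re}J\ge a/2\ \text{ on }\mathcal B .
\end{equation}
In particular, the safeguard is not triggered. Cauchy's estimates on polydiscs of radius $d^{-1/2}$ give
\begin{equation}\label{inverse}
|\partial^\beta(1/J)|\le(2/a)\,d^{|\beta|/2}\beta!\le C^pp^{|\beta|}\qquad\text{on }B_6,\quad|\beta|\le p .
\end{equation}

\emph{Cut cubes: the interface.} Where $\pm(y_d-\gamma(y'))>0$ we have
\[
\frac{P^++P^--2f}{2J}=\mp\frac12+\frac{P^\pm-f^\pm}{J}.
\]
The function $\chi_4$ is even and equals one on $[-4,4]$. So the terms $\mp1/2$ contribute exactly $\gamma(y')$ to the integral in \eqref{height}. With \eqref{pieces} we obtain
\[
b(y')=\gamma(y')-\int_\R\chi_4(y_d)\frac{F-f}{J}\,dy_d+O(C^pe)\qquad\text{for }|y'|\le1 .
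\]
Apply $\Pi_p$ to the three terms. By \eqref{gbound}, $\gamma$ is within $(C\lambda)^p$ of a polynomial of degree $p$ on $|y'|\le1$. Hence $|\Pi_p\gamma-\gamma|\le(C\lambda)^p$ there. The second term becomes the integral of $F-f$ against
\[
\psi(z)=-H_p(y',z')\,\chi_4(z_d)/J(z).
\]
This function is supported in $B_6$, and $\|\psi\|_{(p)}\le C^p$ by \eqref{cutoff}, \eqref{kernel} and \eqref{inverse}. So the second term is at most $C^p\delta$. The third remains $O(C^pe)$ by \eqref{kernel}. Thus
\begin{equation}\label{graph}
|\gamma_T-\gamma|\le C^pe\qquad\text{for }|y'|\le1 .
\end{equation}

Estimate \eqref{graph} gives (c). At the points of $T$ that are not between the two graphs, \eqref{pieces} gives $|z_T-f|\le C^pe$. The remaining points lie within $C^pe$ of $\Gamma$ and form a set of measure at most $C^pe$, on which $|z_T-f|\le3$. Since the rescaled cube has volume at least $1/C$, we obtain (a) and (b).
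\end{proof}

\subsection{Error estimates}
To localize the estimates we use the weight
\[
\omega(x)=\big(1+\dist(x,\T\setminus U)/\ell\big)^{-q},
\]
with $\omega=0$ if $U=\T$. It equals one outside $U$, and
\begin{equation}\label{weight}
\omega(x+z)\le\omega(x)(1+|z|/\ell)^q .
\end{equation}

\begin{lemma}\label{lem:tail}
There is $C_2\ge1$ with the following property. Let $1/N\le\ell\le1$, $v\in L^\infty(\T)$ and $E,E'\ge0$. If $m_T(v)\le E+E'\omega(x_T)$ for every $T$, then for all $x$
\begin{equation}\label{tail}
|(I-\K)^pv|_x\le\Big(\frac{C_2\,p}{N\ell}\Big)^p\big(E+E'\omega(x)\big).
\end{equation}
Moreover, $\big|\sum_{i<p}(I-\K)^iv\big|_x\le C_2^p\|v\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The second claim follows from $\|\K v\|_{L^\infty}\le\kappa_q\|v\|_{L^\infty}$. For the first, note that a ball of radius $6\ell$ meets a bounded number of cubes. So \eqref{weight} gives
\begin{equation}\label{ballmean}
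\int_{B_6}|v(\bar x+\ell y)|\,dy\le C\big(E+E'\omega(\bar x)\big)\qquad\text{for all }\bar x .
\end{equation}
Let $\psi$ be a test function in the definition of $|\cdot|_x$. Since $\int k=1$, moving one factor $I-\K$ onto $\psi$ replaces $\psi(y)$ by
\[
\int k(z)\Big[\psi(y)-\psi\Big(y+\frac z{N\ell}\Big)\Big]dz
=-\frac1{N\ell}\int k(z)\int_0^1z\cdot\nabla\psi\Big(y+\frac{tz}{N\ell}\Big)dt\,dz .
\]
We do this $p$ times. The derivatives of order $p$ of $\psi$ are supported in $B_6$ and bounded by $p^p$. With $\bar x=x-N^{-1}\sum_it_iz_i$, the left-hand side of \eqref{tail} is therefore at most
\[
\Big(\frac{\sqrt d\,p}{N\ell}\Big)^p\int_{(\R^d)^p}\prod_{i=1}^p|k(z_i)||z_i|\int_{[0,1]^p}\int_{B_6}|v(\bar x+\ell y)|\,dy\,dt\,dz .
\]
Since $N\ell\ge1$, \eqref{weight} gives $\omega(\bar x)\le\omega(x)\prod_i(1+|z_i|)^q$. Now use \eqref{ballmean}, and bound each integral in $z_i$ by $\kappa_q$.
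\end{proof}

\begin{theorem}\label{thm:main}
There are constants $L$ and $C_*$, depending only on $d$, $a$, $q$ and $\kappa_q$, with the following property. Let $f\in\F_p(r,a;U)$, let $g$ satisfy \eqref{noise}, and assume that $Nr\ge C_*p$ and $C_*^p\varepsilon\le1$. Run \eqref{method} with $\ell=Lp/N$ for at least $\log_2(Nr/p)$ sweeps. Then, on every cube with $x_T\in U$, the last computed $z_T$ has accuracy
\begin{equation}\label{main}
\E_T=\Big(\frac{C_*\,p}{Nr}\Big)^p+C_*^p\,\varepsilon+3\,\omega(x_T).
\end{equation}
\end{theorem}

\begin{proof}
Take $L=6C_1C_2$, so that the factor in \eqref{tail} equals $(6C_1)^{-p}$. Put
\[
\lambda=\frac{Lp}{Nr},\qquad\sigma=2C_1^p(\lambda^p+C_2^p\varepsilon),\qquad
\Delta_T^j=C_1^p\big(|F^j-f|_{x_T}+\lambda^p\big).
\]
For $C_*$ large the hypotheses give $\sigma\le1$, and hence $6\ell\le r$. By \eqref{identity} and Lemma \ref{lem:tail}, any bound $m_T(u^j-f)\le E+E'\omega(x_T)$ that holds for all $T$ implies
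\begin{equation}\label{step}
\Delta_T^j\le\sigma/2+6^{-p}\big(E+E'\omega(x_T)\big).
\end{equation}
Since $|u^j-f|\le3$, we may always take $E=3$ and $E'=0$. Thus $\Delta_T^j\le1$ for every $j$, including $j=0$. By Lemma \ref{lem:local}, $z_T(F^j)$ has accuracy $\Delta_T^j$ whenever $x_T\in U$.

We now prove by induction that, for all $T$,
\begin{equation}\label{induction}
m_T(u^j-f)\le\sigma+3\cdot2^{-pj}+3\,\omega(x_T).
\end{equation}
This is clear if $j=0$ or $x_T\notin U$. If \eqref{induction} holds for $j$, then \eqref{step} gives
\begin{equation}\label{final}
\Delta_T^j\le\sigma+3\cdot2^{-p(j+1)}+3\,\omega(x_T).
\end{equation}
For $x_T\in U$, property (b) turns this into \eqref{induction} for $j+1$.

Finally, $2^{-p(j+1)}\le(p/(Nr))^p$ once $j+1\ge\log_2(Nr/p)$. So \eqref{final} implies \eqref{main} after enlarging $C_*$.
\end{proof}

Since $r\le1$, it is always enough to perform $\lceil\log_2N\rceil$ sweeps. We can now answer the question of the introduction.

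\begin{theorem}\label{thm:fourier}
Let $f\in\F_p(r,a;\T)$ with $\Gamma\ne\emptyset$, and let $Nr\ge C_*p$. Let $u$ and $\Gamma_N=\bigcup_T\Gamma_T$ be computed from the coefficients \eqref{data} by $\lceil\log_2N\rceil$ sweeps. With $\E=(C_*p/(Nr))^p$,
\[
\|u-f\|_{L^1}\le\E,\qquad
\sup_{\dist(x,\Gamma)>\ell\E}|u(x)-f(x)|\le\E,\qquad
d_H(\Gamma_N,\Gamma)\le\ell\E .
\]
In particular, \eqref{goal} holds for each fixed $p$. If $f\in\F_p(r,a;\T)$ for all $p$, as in the analytic case, and $p=\lfloor Nr/(\mathrm eC_*)\rfloor\ge1$, then all three errors are at most $C\mathrm e^{-cNr}$, with $c>0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $q=0$, $\varepsilon=0$ and $\omega=0$. For fixed $p$, $\ell\E$ is a constant multiple of $N^{-p-1}$. In the analytic case $\E\le\mathrm e^{-p}$ and $\ell\le1$.
\end{proof}

\begin{rem}[Locality]
Fix $p$ and take $q=p$. On a compact subset of the interior of $U$ we then have $\omega=O(N^{-p})$. So the rates \eqref{goal} hold there, whatever corners, junctions or texture $f$ has outside $U$.
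\end{rem}

\begin{rem}[Noise]
For fixed $p$, the amplification of noise in \eqref{main} does not depend on $N$. In the analytic case it grows exponentially with $N$. Exponential convergence is known to force such growth even when the jump position is given \cite{AHS}.
\end{rem}

\begin{rem}[Post-processing]
Let $f\in\F_p(r,a;\T)$ with $p$ fixed. Suppose that a numerical scheme with step $h$ produces $v_h$ with $\|v_h-f\|_{H^{-s}}\le Ch^m$. Take $g=\K v_h$ with the band-limited kernel. The Cauchy--Schwarz inequality gives $\varepsilon\le CN^{s+d/2}h^m$. Choosing $N\approx h^{-m/(p+s+d/2)}$, we obtain accuracy $O(h^{mp/(p+s+d/2)})$. For piecewise $C^\infty$ solutions, every order below $m$ is thus recovered up to the discontinuity. The classical post-processing of Mock and Lax \cite{ML} applies away from it.
\end{rem}

\section{Cell averages and corners}\label{sec:ext}
In this section $p$ is fixed, and constants may also depend on $p$.

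\subsection{Cell averages}
Let $\mathcal A$ replace a function by its averages over the cells of a uniform grid with step $1/N$. Suppose that $\|g-\mathcal Af\|_{L^\infty}\le\varepsilon$. In place of \eqref{method:a} and \eqref{method:b} we use
\[
F^j=g+(u^j-\mathcal Au^j).
\]

\begin{theorem}\label{thm:cell}
There are $L'$ and $C$ with the following property. Let $f\in\F_p(r,a;U)$, $Nr\ge C$, $C\varepsilon\le1$ and $\ell=L'/N$. After $\lceil\log_2N\rceil$ sweeps, $z_T$ has accuracy $C((Nr)^{-p}+\varepsilon)+3\omega(x_T)$ whenever $x_T\in U$.
\end{theorem}

\begin{proof}
We have $F^j-f=(I-\mathcal A)(u^j-f)+(g-\mathcal Af)$, and $\mathcal A$ is symmetric. Let $\psi$ be a test function in the definition of $|\cdot|_x$, and let $N\ell\ge\sqrt d$. In the variable $y$, the function $(I-\mathcal A)\psi$ is supported in $B_7$ and bounded by $C/(N\ell)$. Under the hypotheses of Lemma \ref{lem:tail} this gives
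\[
|(I-\mathcal A)v|_x\le(C/L')\big(E+E'\omega(x)\big).
\]
Choose $L'$ so that $C/L'\le(6C_1)^{-p}$. Then \eqref{step} holds with $\lambda=L'/(Nr)$, and the proof of Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Corners and junctions in the plane}
Let $d=2$. We write $f\in\mathcal C_p(r,a)$ if there is a finite set $\mathcal V$ of vertices, more than $2r$ apart, with the following properties.
\begin{enumerate}[label=\bfseries A\arabic*]
\item For every $x\notin\mathcal V$, $f$ is simple in the ball about $x$ of radius $a\min\{r,\dist(x,\mathcal V)\}$.
\item For $v\in\mathcal V$, the set $\Gamma\cap B(v,r)$ consists of arcs that issue from $v$ and are otherwise disjoint. Each arc lies in one half of a graph over its tangent line at $v$, called its \emph{carrier}, and runs from $v$ to $\partial B(v,r)$. The graph function satisfies \eqref{gbound} on $(-r,r)$.
\item Any two tangent rays at $v$ form an angle of at least $a$, and for one pair the sine of the angle is at least $a$. In each sector, $f$ is the restriction of a function that satisfies \eqref{fbound} in $B(v,r)$.
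\end{enumerate}
This class contains curvilinear polygons and the junctions created by occlusion. The next result is an inverse stability estimate in the spirit of \cite{CDMS}. It shows that every member of the class that fits the data is accurate to order $N^{-p}$.

\begin{theorem}\label{thm:corner}
If $f_1,f_2\in\mathcal C_p(r,a)$ and $\|\K(f_1-f_2)\|_{L^\infty}\le\varepsilon$, then
\[
\|f_1-f_2\|_{L^1}\le C(N^{-p}+\varepsilon),
\]
where $C$ depends only on $p$, $r$, $a$ and $k$.
\end{theorem}

\begin{proof}
Let $\ell=L'/N$, with $L'\ge1$ to be chosen. We may assume that $N\ge L'$. Put
\[
m=\max_Tm_T(f_1-f_2),\qquad\delta=\sup_x|f_1-f_2|_x,\qquad\Delta=\delta+\ell^p .
\]
Write $I=(I-\K)^p+\sum_{i<p}(I-\K)^i\K$. Lemma \ref{lem:tail} gives $\delta\le(C/L')^pm+C\varepsilon$. It is therefore enough to prove that $m\le C\Delta$, with $C$ independent of $L'$, and then to take $L'$ large. Since $m\le2$, we may assume that $\Delta$, and hence $\ell$, is small.

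Let $R=7/a$. Suppose that $x_T$ is at distance at least $R\ell$ from the vertices of both functions. Then both are simple in $B(x_T,6\ell)$. By Lemma \ref{lem:local}, the same function $z_T(f_1)$ has accuracy $C\Delta$ for each of them. This gives $m_T(f_1-f_2)\le C\Delta$. Since $T$ may be translated, it also gives the following at distance at least $R\ell$ from the vertices:
\begin{itemize}
\item[$(*)$] each point of either interface is within $C\ell\Delta$ of the other, and $|f_1-f_2|\le C\Delta$ at distance more than $C\ell\Delta$ from both interfaces.
\end{itemize}

By symmetry, it remains to bound the mean of $|f_1-f_2|$ over $B(v,2R\ell)$ for a vertex $v$ of $f_1$. Move $v$ to the origin and rescale by $\ell$. On bounded sets all carriers are then within $O(\ell)$ of straight lines. At least one of the annuli $4R<|y|<5R$ and $8R<|y|<9R$ is at distance at least $R$ from all vertices. Call it $Z$, so that $(*)$ holds on $Z$.

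The interface of $f_2$ follows two transversal arcs of $f_1$ across $Z$. Thus $f_2$ is not simple in $B_{10R}$, and by {\bf A1} it has a vertex $v_2$ with $|v_2|\le10R/a$.

Near each point of $Z$ the interface of $f_2$ contains at most one arc. So each arc of $f_1$ is within $C\Delta$ of a single arc of $f_2$ along a piece of unit length. Write the two carriers as graphs over the same line. Their difference is $O(\Delta)$ on a unit interval, and its derivative of order $p+1$ is $O(\ell^p)$. By Taylor's formula and the equivalence of norms on polynomials, the difference is $O(\Delta)$ on $[-20R/a,20R/a]$. Applied to the two transversal carriers, this gives $|v_2|\le C\Delta$.

Every arc of $f_2$ therefore crosses $Z$. By $(*)$, the arcs of the two functions correspond one to one, and corresponding arcs are within $C\Delta$ of each other in $B_{10R}$. Corresponding sectors share a disc of fixed radius in $Z$, on which $|f_1-f_2|\le C\Delta$. The same Taylor argument shows that the two sector functions differ by $O(\Delta)$ on all of $B_{10R}$. The points of $B_{2R}$ that do not lie in corresponding sectors form a set of area $O(\Delta)$. Hence $\int_{B_{2R}}|f_1-f_2|\le C\Delta$.
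\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}
The following examples show that Theorem \ref{thm:fourier} is optimal among all methods, up to the value of $C_*$.

\begin{theorem}\label{thm:lower}
Let $1\le p\le Nr$, and put $t=\frac12\big(p/(4\pi\mathrm eNr)\big)^p$. There are $f_0,f_1,f_2\in\F_p(r,a;\T)$ with the same data \eqref{data} such that:
\begin{enumerate}[label=(\roman*)]
\item $f_0$ and $f_1$ have the same interface, $\|f_0-f_1\|_{L^1}=2t/\pi$, and $|f_0-f_1|=t$ at some point at distance at least $1/8$ from the interface;
\item the interfaces of $f_0$ and $f_2$ are at Hausdorff distance $t/(6N)$.
\end{enumerate}
The same holds in $\bigcap_p\F_p(r,a;\T)$ with $t=\frac12\mathrm e^{-4\pi Nr}$.
\end{theorem}

\begin{proof}
All functions depend only on $x_1$. Let $f_0=1/2$ on $(0,1/2)$ and $f_0=-1/2$ on $(1/2,1)$. The sequence $j!(4\pi Nr)^{-j}$ decreases for $j\le p$, and $p!\ge(p/\mathrm e)^p$. Therefore
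\begin{equation}\label{room}
t(4\pi N)^j\le\tfrac12\,j!\,r^{-j}\qquad\text{for }0\le j\le p .
\end{equation}
So any smooth periodic $w$ with $|w^{(j)}|\le t(4\pi N)^j$ can be added to a translate of $f_0$ without leaving the class.

For (i), take $f_1=f_0+t\cos(2\pi(N+1)x_1)$.

For (ii), let $s=t/(6N)$ and $v=f_0-f_0(\cdot-s)$, so that $\|v\|_{L^1}=2s$. The partial sum $w=\sum_{|n|\le N}\hat v(n)e^{2\pi inx_1}$ satisfies $|w^{(j)}|\le6Ns(2\pi N)^j$. Take $f_2=f_0(\cdot-s)+w$.

For the last claim, \eqref{room} holds for all $j$, because $x^j/j!\le\mathrm e^x$ for $x\ge0$.
\end{proof}

\begin{rem}[The jump must not degenerate]
The lower bound $a$ cannot be dropped. Let $\zeta\in C_c^\infty(-1/4,1/4)$ equal $x_1$ near zero, and put $f_\pm=\zeta1_{(\pm s,1/2)}$. For small $s$, the difference $v=f_--f_+=x_11_{(-s,s)}$ satisfies $|\hat v(n)|\le C|n|s^3$. If $s=N^{-(p+2)/3}$, its partial sum $w$ is bounded in $C^p$, and $|w|\le CN^{-p}$. The functions $f_-$ and $f_++w$ have the same data and pieces that are bounded in $C^p$. Their $L^1$ distance is at least $N^{-2(p+2)/3}-CN^{-p}$. For $p\ge5$ this is much larger than $N^{-p}$.
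\end{rem}

\section{Final discussion and future work}
We have shown that an unknown smooth interface with a nonvanishing jump costs no order of accuracy in reconstruction from Fourier data. This holds in every dimension, for every finite smoothness and in the analytic case. The filtered Fourier sum is left unchanged, and only a correction function is added to it.

The results are theoretical. We have not implemented the method, and we have made no attempt to obtain a small value of $L$. The analysis assumes exact integration, although errors in computing $\K u^j$ enter \eqref{identity} in the same way as noise.

Two questions remain. Theorem \ref{thm:corner} gives the optimal rate in the presence of corners but no algorithm that attains it at the corners. For that one would need a version of {\bf S1}--{\bf S3} adapted to vertices. For edges and junctions in three dimensions we have only the local estimate of Theorem \ref{thm:main}.

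\appendix
\section{Proof of estimate \eqref{kernel}}\label{app}
Let $|\alpha|,|\beta|\le p$, $|z|\le1$ and $|y|\le12$. A derivative of order $i$ of $(y-z)^\alpha$ with respect to $z$ is bounded by $p^i13^{|\alpha|}$. Since $\int\chi_0=|B_{1/2}|$, estimate \eqref{cutoff} bounds a derivative of order $i\le2p$ of $\varphi$ by $C(Cp)^i$. Leibniz' rule gives, with a new constant,
\[
\big|\partial_z^{\alpha+\beta}[\varphi(z)(y-z)^\alpha]\big|\le C(Cp)^{|\alpha|+|\beta|}.
\]
Summing over $\alpha$, we obtain
\[
|\partial_z^\beta H_s(y,z)|\le C(Cp)^{|\beta|}\sum_\alpha\frac{(Cp)^{|\alpha|}}{\alpha!}\le C^{p+1}\mathrm e^{Cdp}\,p^{|\beta|}.
\]
This is \eqref{kernel}.

\begin{thebibliography}{99}
\bibitem{AHS} B. Adcock, A. C. Hansen and A. Shadrin, A stability barrier for reconstructions from Fourier samples, \emph{SIAM J. Numer. Anal.} 52 (2014).
\bibitem{Bat} D. Batenkov, Complete algebraic reconstruction of piecewise-smooth functions from Fourier data, \emph{Math. Comp.} 84 (2015).
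\bibitem{BY} D. Batenkov and Y. Yomdin, Algebraic Fourier reconstruction of piecewise smooth functions, \emph{Math. Comp.} 81 (2012).
\bibitem{BS} S. C. Brenner and L. R. Scott, \emph{The Mathematical Theory of Finite Element Methods}, Springer, 1994.
\bibitem{CDMS} A. Cohen, M. Dolbeault, O. Mula and A. Somacal, Nonlinear approximation spaces for inverse problems, \emph{Anal. Appl.} 21 (2023).
\bibitem{CMS} A. Cohen, O. Mula and A. Somacal, High order recovery of geometric interfaces from cell-average data, preprint, 2024.
\bibitem{Eck} K. S. Eckhoff, Accurate reconstructions of functions of finite regularity from truncated Fourier series expansions, \emph{Math. Comp.} 64 (1995).
\bibitem{GT} A. Gelb and E. Tadmor, Detection of edges in spectral data, \emph{Appl. Comput. Harmon. Anal.} 7 (1999).
\bibitem{GS} D. Gottlieb and C.-W. Shu, On the Gibbs phenomenon and its resolution, \emph{SIAM Rev.} 39 (1997).
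\bibitem{GSS} J. Guzm\'an, M. S\'anchez-Uribe and M. Sarkis, Higher-order finite element methods for elliptic problems with interfaces, arXiv:1505.04347, 2015.
\bibitem{Har} A. Harten, ENO schemes with subcell resolution, \emph{J. Comput. Phys.} 83 (1989).
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Lev} D. Levin, Reconstruction of piecewise smooth multivariate functions from Fourier data, \emph{Axioms} 9 (2020).
\bibitem{LYB} M. Levinov, Y. Yomdin and D. Batenkov, Algebraic reconstruction of piecewise-smooth functions of two variables from Fourier data, preprint, 2025.
\bibitem{ML} M. S. Mock and P. D. Lax, The computation of discontinuous solutions of linear hyperbolic equations, \emph{Comm. Pure Appl. Math.} 31 (1978).
\bibitem{OJ} G. Ongie and M. Jacob, Off-the-grid recovery of piecewise constant images from few Fourier samples, \emph{SIAM J. Imaging Sci.} 9 (2016).
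\bibitem{Pap} A. Papoulis, A new algorithm in spectral analysis and band-limited extrapolation, \emph{IEEE Trans. Circuits Systems} 22 (1975).
\bibitem{Tad} E. Tadmor, Filters, mollifiers and the computation of the Gibbs phenomenon, \emph{Acta Numer.} 16 (2007).
\end{thebibliography}

\end{document}
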